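\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\begin{abstract}
Let $M$ be a closed oriented manifold and let $\F$ be a field.
Menichi proved that Connes' coboundary, transported by Poincar\'e duality,
makes the Gerstenhaber algebra $HH^*(S^*(M);S^*(M))$ into a
Batalin-Vilkovisky algebra. We give a short self-contained proof.
It uses neither the theorem that Hochschild cohomology and homology form a
calculus nor the equivariance of Jones' morphism, and it needs no formula for
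a chain homotopy. The Batalin-Vilkovisky relation comes from two applications
of one lemma, which expresses the exactness of the bar resolution.
The fundamental class comes from acyclic models.
\end{abstract}
\title[Batalin-Vilkovisky algebras from the bar resolution]
{Batalin-Vilkovisky algebra structures from the exactness of the bar resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{String topology, Batalin-Vilkovisky algebra, Hochschild cohomology,
bar resolution, acyclic models}
\maketitle

\section{Introduction}
The ground field $\F$ is arbitrary throughout. Let $M$ be a closed connected
oriented manifold of dimension $d$, with free loop space $LM$ and singular
cochain algebra $S^*(M)$. The homology $H_{*+d}(LM)$ carries the
Batalin-Vilkovisky structure of Chas and Sullivan~\cite{CS}. Its algebraic
counterpart is the Hochschild cohomology of $S^*(M)$. The link between the two
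is made by the morphism of Jones~\cite{Jones},
$$J:H_*(LM)\longrightarrow HH^{-*}(S^*(M);S^*(M)^\vee),$$
and by the isomorphism of F\'elix, Thomas and Vigu\'e-Poirrier~\cite{FTV},
$$\mathbb D:HH^{p-d}(S^*(M);S^*(M)^\vee)\longrightarrow HH^{p}(S^*(M);S^*(M)).$$
We give a new proof of the main theorem of~\cite{Menichi}.

\begin{theor}[Menichi; Theorem~\ref{main} below]
The map $\mathbb D^{-1}$ is the action on the image under $J$ of the
fundamental class of the constant loops. If $B^\vee$ denotes Connes'
coboundary, then $\mathbb D\circ B^\vee\circ\mathbb D^{-1}$ extends the
Gerstenhaber algebra $HH^*(S^*(M);S^*(M))$ to a Batalin-Vilkovisky algebra.
\end{theor}

Menichi's proof rests on two substantial theorems. The first is that Hochschild
cohomology and homology form a calculus (Rinehart~\cite{Rinehart};
Gelfand, Daletskii and Tsygan~\cite{GDT}). It is proved by exhibiting chain
homotopies and cancelling their boundaries term by term; see~\cite{Kowalzig}
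for such a verification. The second is that $J$ carries the rotation of loops
to $B^\vee$. The survey~\cite{Abbaspour} also quotes the calculus.
Razack~\cite{Razack} replaces Jones' morphism by an action of the
Barratt-Eccles operad, and keeps Menichi's algebraic criterion.
Tradler's earlier approach~\cite{Tradler} uses explicit homotopies and requires
a symmetric homotopy inner product.

We use neither theorem. In place of the first, we write a cochain with values
in the dual of an algebra as a cyclic series $m(x;y)$, linear in $y$.
A Hochschild cocycle $f$ acts on it by $m(x;y)\mapsto m(x;yf)$.
Because the bar resolution is exact, a cocycle $\omega(x;y,z)$ that is linear
in $y$ and in $z$ depends, up to a coboundary, only on the product $yz$. Hence
$$\omega(x;y,f)\quad\text{is cohomologous to}\quad\omega(x;yf,1).$$
This is Lemma~\ref{key}. We apply it to the exterior derivative of $m$ and to
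the Lie derivative of $m(x;yz)$, and the Batalin-Vilkovisky relation follows.
In place of the second theorem, we observe that $B^\vee$ must vanish on
constant loops because simplices are contractible (Lemma~\ref{models}).

Several ingredients are borrowed. Computing with the universal twisting cochain
goes back to Quillen~\cite{Quillen}. The description of Hochschild cochains as
noncommutative vector fields and $1$-forms is found in
Kontsevich-Soibelman~\cite{KS} and Hamilton-Lazarev~\cite{HL}.
The bilinear cocycles $\omega$ are Tradler's homotopy inner
products~\cite{Tradler}, and their relation to $2$-forms is studied
in~\cite{KS,CL}. Tradler and Zeinalian~\cite{TZ}, following Sullivan, build such
inner products simplex by simplex in characteristic zero.
The last step, from Lemma~\ref{two} to the Batalin-Vilkovisky relation, is
Ginzburg's~\cite{Ginzburg}, as in~\cite{Menichi}. What we have not found in the
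literature is the derivation of both identities of Lemma~\ref{two} from
Lemma~\ref{key}.

Apart from Poincar\'e duality, we take for granted only the basic facts
recalled in the next section.

\section{Hochschild homology and cohomology}\label{conventions}
Degrees are upper degrees and signs follow the Koszul rule. We write $[u,v]$ for
a graded commutator, and $u\sim v$ when two cocycles are cohomologous.

Let $A$ be a unital differential graded algebra, and put $|sa|=|a|-1$.
Let $D$ be the coderivation of the tensor coalgebra $T(sA)$ whose projection to
$sA$ is $[a]\mapsto-[d_Aa]$, $[a|b]\mapsto(-1)^{|sa|}[ab]$, and zero on other
tensors. The \emph{bar resolution} is $P=A\otimes T(sA)\otimes A$. Its
differential is the tensor product differential plus the map sending
$a[a_1|\cdots|a_k]b$ to
$$(-1)^{|a|}aa_1[a_2|\cdots|a_k]b
-(-1)^{|a[a_1|\cdots|a_{k-1}]|}a[a_1|\cdots|a_{k-1}]a_kb.$$
The augmentation $\varepsilon:P\to A$, $a[\,]b\mapsto ab$, is a
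quasi-isomorphism.

For a bimodule $N$, put $\C^*(A;N)=\Hom(T(sA),N)$. Convolution makes
$\C^*(A;A)$ an algebra (this is the cup product) and $\C^*(A;N)$ a bimodule
over it. Let $x\in\C^1(A;A)$ send $[a]$ to $-a$ and vanish in other lengths.
The \emph{Hochschild cohomology} $HH^*(A;N)$ is the cohomology of $\C^*(A;N)$
for the differential
$$\delta u=d_Nu-(-1)^{|u|}u\circ D+[x,u].$$
A cochain is \emph{normalized} if it vanishes whenever one of its arguments is
$s1$. The normalized cochains form a quasi-isomorphic
subcomplex~\cite[\S1.5]{Loday}.

For $f\in\C^*(A;A)$, let $\hat f$ be the coderivation of $T(sA)$ with projection
$sf$. The cup product and the bracket
$$\{f,g\}=f\circ\hat g-(-1)^{(|f|-1)(|g|-1)}g\circ\hat f$$
make $HH^*(A;A)$ a Gerstenhaber algebra~\cite{Gerstenhaber}. In particular the
cup product is graded commutative in cohomology.

\begin{defin}
An operator $\Delta$ of degree $-1$ makes a Gerstenhaber algebra a
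\emph{Batalin-Vilkovisky algebra} if $\Delta^2=0$ and
\begin{equation}\label{BV}
\{a,b\}=(-1)^{|a|}\bigl(\Delta(ab)-(\Delta a)b-(-1)^{|a|}a\,\Delta b\bigr).
\end{equation}
\end{defin}

We pair $A$ with its dual $A^\vee$ by
$\langle a,\varphi\rangle=(-1)^{|a||\varphi|}\varphi(a)$. This pairing is a chain
map, and the bimodule structure of $A^\vee$ is given by
\begin{equation}\label{pairing}
\langle a,b\varphi\rangle=\langle ab,\varphi\rangle,\qquad
\langle a,\varphi b\rangle=(-1)^{|b|(|a|+|\varphi|)}\langle ba,\varphi\rangle.
\end{equation}
A cochain $m\in\C^*(A;A^\vee)$ is also a linear form on the Hochschild chains
$A\otimes T(sA)$, namely $a\otimes t\mapsto(-1)^{|a||t|}m(t)(a)$.
We write $m_0=m([\,])\in A^\vee$. Connes' boundary is
$$B(a_0[a_1|\cdots|a_n])=\sum_{i=0}^n\pm\,1[a_i|\cdots|a_n|a_0|\cdots|a_{i-1}],$$
with the sign of the rotation of $sa_0\otimes\cdots\otimes sa_n$.
Put $B^\vee m=-(-1)^{|m|}m\circ B$. On normalized cochains, $B^\vee$ has square
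zero and anticommutes with $\delta$~\cite[\S2.1]{Loday}.

\begin{rem}
We dualize $B$ by the same rule as a differential. Menichi takes the opposite
sign for $B^\vee$ and does not write a formula for the bracket. Reversing the
signs of both $B^\vee$ and the bracket leaves~(\ref{BV}) unchanged.
\end{rem}

We shall use the following standard comparison three times. It concerns
complexes of the form $C=\prod_{n\geq0}C(n)$ whose differential does not lower
$n$. The part of the differential that preserves $n$ makes each $C(n)$ a complex.

\begin{lem}\label{filtration}
Let $\phi:C\to C'$ be a chain map between two such complexes, which does not
lower $n$. If all its components $C(n)\to C'(n)$ are quasi-isomorphisms,
then so is $\phi$.
\end{lem}
\begin{proof}
The cone of $\phi$ is of the same form, with acyclic factors. The lowest
component of a cocycle of the cone, say in the $n$-th factor, is the coboundary
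there of some $c_n$. Subtracting the full coboundary of $c_n$ leaves a cocycle
which starts after $n$. Repeating this, we obtain a primitive $\sum c_n$.
\end{proof}

\section{The isomorphism between $HH^*(A;A)$ and $HH^*(A;A^\vee)$}
In this section we check that the action on a cocycle $m$ is an isomorphism as
soon as its leading term $m_0$ is nondegenerate.

\begin{proposition}\label{iso}
Let $m\in\C^{-d}(A;A^\vee)$ be a cocycle such that $A\to A^\vee$,
$a\mapsto am_0$, is a quasi-isomorphism. Then
$$HH^p(A;A)\longrightarrow HH^{p-d}(A;A^\vee),\qquad a\longmapsto a\cdot[m],$$
is an isomorphism.
\end{proposition}
\begin{proof}
Grade cochains by their number $n$ of arguments. The chain map $f\mapsto f\cdot m$
does not lower $n$. Its $n$-th component is, up to the Koszul sign,
$\Hom((sA)^{\otimes n},-)$ applied to $a\mapsto am_0$. Over a field this is a
quasi-isomorphism, so Lemma~\ref{filtration} applies.
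\end{proof}

\begin{rem}\label{zigzag}
Let $\tilde m:P\to A^\vee$ be the bimodule map corresponding to $m$. We place
the shift by $d$ on the right, so that $\tilde m$ commutes with left
multiplication without sign. Then the map of Proposition~\ref{iso} equals
$HH^*(A;\tilde m)\circ HH^*(A;\varepsilon)^{-1}$. Indeed, this composite commutes
with the left action of $HH^*(A;A)$. It sends $1$ to $[m]$, because the cocycle
$t\mapsto1\otimes t\otimes1$ of $\C^*(A;P)$ is sent to $1$ by $\varepsilon$ and to
$m$ by $\tilde m$.
\end{rem}

\section{Batalin-Vilkovisky algebra structures on Hochschild cohomology}
In this section we give a direct proof of Menichi's algebraic criterion.

\begin{proposition}\label{criterion}
Suppose that $[m]\in HH^{-d}(A;A^\vee)$ satisfies $B^\vee[m]=0$ and that
$a\mapsto a\cdot[m]$ is an isomorphism from $HH^*(A;A)$ to $HH^{*-d}(A;A^\vee)$.
Define $\Delta$ by $(\Delta a)\cdot[m]=B^\vee(a\cdot[m])$.
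Then $\Delta$ makes the Gerstenhaber algebra $HH^*(A;A)$ a Batalin-Vilkovisky
algebra.
\end{proposition}

We begin by writing cochains as series. Fix a homogeneous basis $(e_i)$ of $A$
with $e_0=1$. Put $W=sA\oplus A\oplus A$, and let $x_i,y_i,z_i$ be the coordinates
on its three summands for the bases $(-se_i)$, $(e_i)$, $(e_i)$.
The convolution algebra $R=T(W)^\vee$ consists of the formal series in these
noncommuting letters. For $N=A$ or $A^\vee$, let $N\hot R=\Hom(T(W),N)$ be the
space of series with coefficients in $N$. The elements
$$x=\sum e_i\otimes x_i,\qquad y=\sum e_i\otimes y_i,\qquad z=\sum e_i\otimes z_i$$
of $A\hot R$ have degrees $1,0,0$. Hochschild cochains are the series in the
$x_i$ alone, and $x$ is the cochain of Section~\ref{conventions}.
A cochain is normalized exactly when $x_0$ does not occur in it.

By a \emph{derivation} we mean the transpose
$\theta u=(-1)^{|\xi||u|}u\circ\xi$ of a coderivation $\xi$ of $T(W)$.
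It acts on $R$ and on $N\hot R$ by the Leibniz rule, and $[\theta,d_N]=0$.
A coderivation is freely determined by its projection to $W$. So a derivation is
freely determined by the three series $\theta x$, $\theta y$, $\theta z$, and
identities between commutators of derivations can be checked on $x,y,z$.

For $u\in A\hot R$ and $f\in\C^p(A;A)$, we define five derivations by their values:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc}
&\text{degree}&x&y&z\\ \hline
Q&1&-d_Ax-x^2&-d_Ay-[x,y]&-d_Az-[x,z]\\
\partial&-1&y&0&0\\
Y_u&|u|&0&u&0\\
Z_u&|u|&0&0&u\\
L_f&p-1&f&(-1)^{p-1}\partial f&(-1)^{p-1}Y_z\partial f
\end{array}$$
Thus $Y_u$ substitutes $u$ for $y$, and $Z_u$ substitutes $u$ for $z$.
One may think of $\partial$ as the de Rham differential and of $L_f$ as a Lie
derivative.

Since $Qx=x\circ D$, we have $Qu=-(-1)^{|u|}u\circ D$ for every cochain $u$.
So the formula
$$\delta u=(d_N+Q)u+[x,u]$$
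extends the Hochschild differential to all series. It satisfies the Leibniz
rule, and $\delta y=\delta z=0$. Moreover $Q^2=(d_A+Q)^2$ vanishes: it sends $x$
to $x^3-x^3$ and $y$ to $[x^2,y]-[x,[x,y]]=0$, and likewise for $z$.

\begin{lem}\label{commutators}
Let $u\in A\hot R$, $f\in\C^p(A;A)$ and $g\in\C^q(A;A)$.
\begin{enumerate}
\item[a)] $[Q,Y_u]=Y_{\delta u}$ and $[Q,Z_u]=Z_{\delta u}$.
\item[b)] On series without $z$, $[Q,\partial]=0$ and $L_f=[Y_f,\partial]$.
\item[c)] If $\delta f=0$, then $[Q,L_f]=0$.
\item[d)] $[L_f,Z_g]=Z_{\{f,g\}}$.
\end{enumerate}
\end{lem}
\begin{proof}
a) The derivation $[Q,Y_u]$ kills $x$ and $z$, and sends $y$ to
$Qu+d_Au+[x,u]$. The case of $Z_u$ is symmetric.

b) We have $\partial Qx=d_Ay+[x,y]=-Q\partial x$ and $\partial Qy=-yy+yy=0$.
The second formula holds on $x$ and $y$ by the table.

c) By a) and b), $[Q,L_f]$ kills $x$ and $y$. It also kills $z$, because $Q$ and
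$L_f$ commute with the exchange of $y$ and $z$.

d) Both sides kill $x$ and $y$. Since $Z_gY_z\partial f=Y_g\partial f=L_gf$,
$$[L_f,Z_g]z=L_fg-(-1)^{(p-1)(q-1)}L_gf.$$
On cochains $L_f$ is the transpose of $(-1)^p\hat f$, as one sees on $x$.
So $L_fg=-(-1)^{(p-1)(q-1)}g\circ\hat f$, and the right-hand side above is
$\{f,g\}$.
\end{proof}

Let $R_\natural$ be the quotient of $R$ by the (possibly infinite) sums of
commutators of words. In $R_\natural$, words may be rotated with the Koszul sign.
Derivations preserve sums of commutators, so they act on $R_\natural$.
Consider the two subcomplexes of $(R_\natural,Q)$
\begin{align*}
\Omega_1&=\{\text{series linear in }y\text{ and without }z\},\\
\Omega_2&=\{\text{series linear in }y\text{ and linear in }z\}.
\end{align*}
Each of their words can be rotated in exactly one way so as to begin with its
letter $y_i$. Therefore
$$\Omega_1=(A\otimes T(sA))^\vee,\qquad
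\Omega_2=(A\otimes T(sA)\otimes A\otimes T(sA))^\vee.$$
We identify $m\in\C^*(A;A^\vee)$ with $\langle y,m\rangle\in\Omega_1$, which is
the linear form attached to $m$ in Section~\ref{conventions}.
Then $Y_um=\langle u,m\rangle$ for all $u$.

\begin{lem}\label{dictionary}
For $m\in\C^*(A;A^\vee)=\Omega_1$ and $f\in\C^*(A;A)$,
$$\delta m=Qm,\qquad f\cdot m=Y_{yf}m,\qquad Y_fm=Y_1(f\cdot m),$$
and $B^\vee m=-\partial Y_1m$.
\end{lem}
\begin{proof}
The rules~(\ref{pairing}) hold for series, the second one up to rotation.
Hence, in $R_\natural$,
$$Q\langle y,m\rangle=\langle yx-xy,m\rangle+\langle y,(d_{A^\vee}+Q)m\rangle
=\langle y,\delta m\rangle.$$
They also give $\langle y,f\cdot m\rangle=\langle yf,m\rangle$ and
$\langle f,m\rangle=\langle1,f\cdot m\rangle$.

Finally, $Y_1m$ is the linear form $t\mapsto m(1\otimes t)$ on $T(sA)$.
The derivation $\partial$ is the transpose of the coderivation which changes an
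entry $a$ from the first copy of $A$ into $sa$. Bringing the letter $y_i$ to the
front amounts to summing over all rotations of the arguments.
So $\partial Y_1m=(-1)^{|m|}m\circ B$.
\end{proof}

So far all the identities have been exact. The next lemma is the only source of
homotopies in this section.

\begin{lem}\label{key}
If $\omega\in\Omega_2$ and $f\in\C^*(A;A)$ are cocycles, then
$$Z_f\,\omega\sim f\cdot Z_1\omega\quad\text{in }\Omega_1.$$
\end{lem}
\begin{proof}
Let $\mu=Y_{yz}:\Omega_1\to\Omega_2$, so that $\mu m=\langle yz,m\rangle$ and
\begin{equation}\label{action}
Z_f\,\mu m=f\cdot m.
\end{equation}
By Lemma~\ref{commutators}~a), $\mu$, $Z_1$ and $Z_f$ are chain maps. We claim that
$\mu$ is a quasi-isomorphism. Granting this, $\omega\sim\mu m$ for some cocycle
$m$. Then $Z_1\omega\sim m$ and $Z_f\,\omega\sim f\cdot m$ by~(\ref{action}), which
proves the lemma.

Write the words of $\Omega_1$ as $y_iv$ and those of $\Omega_2$ as $y_iwz_jv$,
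where $v$ and $w$ are words in the letters $x_k$. Grade them by the length $n$ of
$v$. The map $\mu$ preserves $n$ and $Q$ does not lower it. The part of $Q$ that
preserves $n$ acts on $v$ by $x\mapsto-d_Ax$. It acts on the prefix $y_i$ by
$y\mapsto-d_Ay$, and on the prefix $y_iwz_j$ by
$$y\mapsto-d_Ay+yx,\qquad x\mapsto-d_Ax-x^2,\qquad z\mapsto-d_Az-xz.$$
These three rules describe the differential of the dual of the bar resolution
$P$. So the $n$-th component of $\mu$ is the transpose of the quasi-isomorphism
$$\varepsilon\otimes\mathrm{id}:P\otimes(sA)^{\otimes n}\longrightarrow
A\otimes(sA)^{\otimes n}.$$
The claim follows from Lemma~\ref{filtration}.
\end{proof}

\begin{lem}\label{two}
Let $f\in\C^p(A;A)$, $g\in\C^q(A;A)$ and $m\in\C^*(A;A^\vee)$ be normalized
cocycles. Then
\begin{align}
L_fm&\sim(-1)^pB^\vee(f\cdot m)-f\cdot B^\vee m,\label{cartan}\\
\{f,g\}\cdot m&\sim L_f(g\cdot m)-(-1)^{(p-1)q}\,g\cdot L_fm.\label{leibniz}
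\end{align}
\end{lem}
\begin{proof}
Take first $\omega=Y_z\partial m\in\Omega_2$. It is a cocycle by
Lemma~\ref{commutators}~a) and~b). By Lemma~\ref{commutators}~b) and
Lemma~\ref{dictionary},
$$Z_f\,\omega=Y_f\partial m=L_fm+(-1)^p\partial Y_fm
=L_fm-(-1)^pB^\vee(f\cdot m).$$
The derivation $L_1$ kills every letter except $x_0$, so $L_1m=0$. The same
computation with $1$ in place of $f$ therefore gives $Z_1\omega=-B^\vee m$.
Now Lemma~\ref{key} is~(\ref{cartan}).

Take next $\omega=L_f\,\mu m\in\Omega_2$. It is a cocycle by
Lemma~\ref{commutators}~c). Applying Lemma~\ref{commutators}~d) to $\mu m$ and
using~(\ref{action}), we get
$$\{f,g\}\cdot m=L_f(g\cdot m)-(-1)^{(p-1)q}Z_g\,\omega.$$
Since $f$ is normalized, $\{f,1\}=0$. The same formula with $1$ in place of $g$
therefore gives $Z_1\omega=L_fm$. Now Lemma~\ref{key} yields~(\ref{leibniz}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
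Since $B^\vee$ has square zero, so has $\Delta$. Choose normalized
representatives $m$, $f$, $g$ of $[m]$ and of two classes $a$, $b$ of degrees
$p$, $q$. Formula~(\ref{cartan}), applied to $m$ and to $g\cdot m$, gives
\begin{align*}
[L_fm]&=(-1)^p(\Delta a)\cdot[m],\\
[L_f(g\cdot m)]&=\bigl((-1)^p\Delta(ab)-a\,\Delta b\bigr)\cdot[m].
\end{align*}
Substitute these in~(\ref{leibniz}) and cancel $[m]$. As
$(-1)^{(p-1)q}\,b\,\Delta a=(\Delta a)b$, we obtain
$$\{a,b\}=(-1)^p\Delta(ab)-a\,\Delta b-(-1)^p(\Delta a)b,$$
which is~(\ref{BV}).
\end{proof}

\section{Applications}
A first application is Tradler's theorem on symmetric algebras~\cite{Tradler},
in the differential graded form of~\cite{Menichi}.

\begin{cor}
A quasi-isomorphism of bimodules $\Theta:A\to A^\vee$ of degree $-d$ makes the
Gerstenhaber algebra $HH^*(A;A)$ a Batalin-Vilkovisky algebra.
\end{cor}
\begin{proof}
The cochain $m$ whose only component is $m_0=\Theta(1)$ is a normalized cocycle,
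and $B^\vee m=0$. Apply Propositions~\ref{iso} and~\ref{criterion}.
\end{proof}

The second application is the main theorem. Let $\sigma:X\to LX$ denote the
inclusion of the constant loops of a space $X$.

\begin{theor}\label{main}
Let $M$ be a closed connected oriented manifold of dimension $d$. Put $A=S^*(M)$
and $[m]=J(\sigma_*[M])\in HH^{-d}(A;A^\vee)$.
\begin{enumerate}
\item[1)] The map $HH^p(A;A)\to HH^{p-d}(A;A^\vee)$, $a\mapsto a\cdot[m]$, is an
isomorphism, and it equals $\mathbb D^{-1}$.
\item[2)] The operator $\Delta=\mathbb D\circ B^\vee\circ\mathbb D^{-1}$ makes the
Gerstenhaber algebra $HH^*(A;A)$ a Batalin-Vilkovisky algebra.
\end{enumerate}
\end{theor}

We need very little about the two maps named in the statement.
By its construction, $J$ is induced by a chain map
$S_*(LX)\to\C^*(S^*(X);S^*(X)^\vee)$ which is natural in $X$ and compatible with
the augmentations, the target being augmented by $u\mapsto u_0(1)$.
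The map $\mathbb D^{-1}$ of~\cite[Appendix]{FTV}, in the form used
in~\cite{Menichi}, is the composite
$HH^*(A;\tilde m)\circ HH^*(A;\varepsilon)^{-1}$, where $\tilde m:P\to A^\vee$
represents $J(\sigma_*[M])$. We do not assume that it is bijective.

Let $F(X)$ be the normalized subcomplex of $\C^*(S^*(X);S^*(X)^\vee)$.
It is a covariant functor of $X$, and $B^\vee$ is natural. We give it lower
degrees, so that $B^\vee$ raises degree by one.

\begin{lem}\label{models}
There is a natural chain map $j:S_*(X)\to F(X)$ such that, for every cycle $c$,
\begin{enumerate}
\item[a)] $j(c)_0$ is cohomologous in $S^*(X)^\vee$ to the evaluation on $c$;
\item[b)] $B^\vee j(c)\sim0$;
\item[c)] $[j(c)]=J(\sigma_*[c])$.
\end{enumerate}
\end{lem}
\begin{proof}
We recall the method of acyclic models~\cite{EM}. Let $G$ be a functor from
spaces to complexes, with a natural augmentation $G(X)\to\F$ which is a
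quasi-isomorphism when $X$ is a standard simplex $\Delta^n$. Then:
\begin{itemize}
\item there is a natural chain map $S_*\to G$ compatible with the augmentations,
and it is unique up to natural homotopy;
\item every natural chain map $S_*\to G$ which raises degree by one is naturally
null-homotopic.
\end{itemize}
Indeed, a natural map on $S_n$ is freely determined by its value on the identity
of $\Delta^n$. Start the chain map with a $0$-cycle of $G(\Delta^0)$ of
augmentation $1$, and construct it and the homotopies by induction on $n$.
Each step asks for a primitive of a cycle of $G(\Delta^n)$. This cycle has
positive degree, or has degree $0$ and augmentation $0$, so a primitive exists.
(Normalized singular chains are a natural retract of $S_*$ and may be used
instead.)

The functor $S^*(X)^\vee$ satisfies the hypothesis. So does $F$: the complex
$S^*(\Delta^n)/\F1$ is acyclic, so Lemma~\ref{filtration}, with cochains graded by
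their number of arguments, shows that $u\mapsto u_0$ is a quasi-isomorphism
$F(\Delta^n)\to S^*(\Delta^n)^\vee$. Hence the unnormalized complex satisfies it
too.

Existence for $G=F$ gives $j$. Uniqueness for $G=S^*(X)^\vee$ gives a).
The second assertion, applied to $B^\vee\circ j$, gives b).
Uniqueness for the unnormalized complex gives c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c$ be a fundamental cycle of $M$ and put $m=j(c)$. By
Lemma~\ref{models}~c), $m$ represents $J(\sigma_*[M])$. We have
$\langle b,am_0\rangle=\langle ba,m_0\rangle$. So by Lemma~\ref{models}~a), the map
$a\mapsto am_0$ induces in cohomology the adjoint of the pairing
$(b,a)\mapsto\langle b\cup a,[M]\rangle$. This is an isomorphism by Poincar\'e
duality. Proposition~\ref{iso} and Remark~\ref{zigzag} give~1).
Since $B^\vee[m]=0$ by Lemma~\ref{models}~b), Proposition~\ref{criterion}
gives~2).
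\end{proof}

\begin{rem}
Neither smoothness nor simple connectivity was used. The proof applies to any
space $X$ with a class $[X]\in H_d(X;\F)$ for which the cup product pairing
identifies $H^*(X)$ with its dual. Jones' morphism serves only to name the class
$[j(c)]$: the Batalin-Vilkovisky structure is constructed without the free loop
space.
\end{rem}

\end{document}
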